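\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newcommand{\rn}{\sqrt{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof of the Bernstein--von Mises theorem\\ for linear functionals of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give short proofs of the Bernstein--von Mises theorems of Rivoirard and Rousseau for linear functionals of a density. Their general theorem follows from one exact formula for the likelihood of an exponentially tilted density. We then use the same formula to prove their Gaussian mixture approximation under priors built on infinite dimensional exponential families. The posterior rates that this requires are also proved from the formula, without tests or entropy bounds.
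\end{abstract}

\section{Introduction}

A posterior distribution has the Bernstein--von Mises property when, in large samples, it is close to a Gaussian law centered at an efficient estimator and having the variance of that estimator. Credible intervals are then asymptotic confidence intervals. This is the rule in regular parametric models \cite{VdV}. In infinite dimension it may fail \cite{F}, and positive results, such as those of Castillo \cite{Ca}, depend on finer features of the prior.

Rivoirard and Rousseau \cite{RR} studied linear functionals of a density. Their general theorem gives the property under a change of variables condition. Their theorem on exponential families shows that, for a concrete class of priors, the posterior is close to a mixture of Gaussian laws. Both proofs expand the log-likelihood around the true density and follow the remainders through a perturbation. The second also needs posterior rates, obtained from the testing approach of \cite{GGV} and a comparison of the Hellinger and Euclidean distances.

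Castillo and Rousseau \cite[Theorem 4.1]{CR} weakened the assumptions of the general theorem and extended it to nonlinear functionals. Their method has become the standard one; see \cite[Chapter 12]{GV}, \cite{LTCR} and \cite{SF}. It starts from a local asymptotic normality (LAN) expansion at the true density, and then checks a condition on the difference of two remainders. Recently, Rosa \cite{Ro} obtained quantitative results by Stein's method and information geometry, under differentiability and divergence conditions on the prior which differ from the assumptions of \cite{RR}. Dolera, Favaro and Giordano \cite{DFG} derived rates without tests for Gaussian series priors, using Wasserstein distances and a Poincar\'e inequality.

In this paper we prove the three theorems of \cite{RR} from a single formula, (\ref{tilt}) below. There are three simplifications.
\begin{itemize}
\item The likelihood is expanded at the density drawn from the posterior. There is then no LAN remainder, and the general theorem is immediate.
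\item For exponential families, the shift is made inside the model and is never compared with a perturbation that leaves it. The only term left over is bounded by a Kullback--Leibler divergence. The random dimension is treated as one more observation.
\item The rates follow from the formula and concavity, directly in the Euclidean norm.
\end{itemize}
The first point streamlines the argument of \cite{RR,CR} and keeps its strategy. Most of the saving comes from the other two.

Several ideas are borrowed. The use of Laplace transforms, the tilted density and the shift along a projection of the influence function come from \cite{RR}. The comparison of the Kullback--Leibler divergence with a variance is of the type used by Barron and Sheu \cite{BS}. Localization by concavity is classical for exponential families of growing dimension; see \cite{P,G,BC}. Large dimensions are discarded as in \cite{GGV}. Apart from elementary probability and convexity, the only result we use without proof is the continuity theorem for Laplace transforms, stated in Section \ref{sec:lemmas}.

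\subsection{Notations and aim}

The observations $X^n=(X_1,\dots,X_n)$ are independent with density $f_0$ on $[0,1]$, where $\|\log f_0\|_\infty<\infty$. Their law is $\Pp_0$. For a density $f$ we write $F(w)=\int wf$, $\Var_f(w)=F(w^2)-F(w)^2$ and $\ell_n(f)=\sum_i\log f(X_i)$. The Kullback--Leibler divergence is $K(f,f')=F(\log(f/f'))$. The empirical measure is $P_n$, and $G_n=\rn(P_n-F_0)$. The \emph{tilt} of $f$ by a bounded function $w$ is the density
\[
f^w=fe^w/F(e^w).
\]
It does not change when a constant is added to $w$.

Given a prior $\pi$, the posterior is denoted $\Pp^\pi[\,\cdot\,|X^n]$. We fix a bounded function $\psi$ and set
\[
\Psi(f)=F(\psi),\qquad \psi_c=\psi-F_0(\psi),\qquad V_0=F_0(\psi_c^2).
\]
Our aim is to describe the posterior law of
\[
Z_n=\rn\,(\Psi(f)-P_n(\psi)).
\]
We write $\Phi_v$ for the distribution function of $\mathcal N(0,v)$, with $\Phi_0=\one_{[0,\infty)}$. If $V_0=0$, then $\psi$ is almost everywhere constant, $Z_n=0$ almost surely, and the statements on $Z_n$ are trivial. So we assume $V_0>0$. References to statements of \cite{RR} follow the 2009 preprint.

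\subsection{Organization of the paper}

Section \ref{sec:gen} contains the general theorem. Section \ref{sec:exp} deals with exponential families: we give the posterior rates, the mixture theorem, an example and a counter-example. The counter-example shows that the mixture theorem as printed in the preprint needs two corrections. The proofs are gathered in Section \ref{sec:proofs}.

\section{Bernstein--von Mises theorems}\label{sec:gen}

\subsection{Some heuristics}

Through any density $f$ passes the one-parameter exponential family $t\mapsto f^{-t\psi/\rn}$. At $t=0$, its log-likelihood has first derivative exactly $Z_n$ and second derivative exactly $-\Var_f(\psi)$. This holds whether or not $f$ is close to $f_0$. The likelihood ratio along the family is therefore about $\exp(tZ_n-t^2\Var_f(\psi)/2)$. If the variance is near $V_0$ and the ratio has posterior mean near one, then $Z_n$ has nearly a Gaussian Laplace transform.

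\subsection{Bernstein--von Mises under tilted submodels}

We consider measurable sets of densities $A_n$ and two assumptions.
\begin{itemize}
\item[(H1)] $\Pp^\pi[A_n|X^n]=1+o_{\Pp_0}(1)$ and $\sup_{f\in A_n}|\Var_f(\psi)-V_0|\to0$.
\item[(H2)] For every $t\in\R$,
\[
\frac{\int_{A_n}\exp\big(\ell_n(f^{-t\psi/\rn})\big)\,d\pi(f)}{\int_{A_n}\exp(\ell_n(f))\,d\pi(f)}=1+o_{\Pp_0}(1).
\]
\end{itemize}
These follow from assumptions (A1)--(A3) of \cite{RR}. Indeed, (A1) and (A2) provide sets $A_n$, of posterior probability tending to one, on which $F_0(\log^2(f/f_0))\le u_n^2\to0$. By the inequalities of Pinsker and Cauchy--Schwarz, on these sets
\[
|\Var_f(\psi)-V_0|\le3\|\psi\|_\infty^2\|f-f_0\|_1\le3\|\psi\|_\infty^2\sqrt{2u_n}.
\]
As in \cite{CR}, the third moment bound in (A2) is not needed. Assumption (A3) is (H2) in other notation. With $h=\rn\log(f/f_0)$, the exponent in its denominator is $\rn P_n(h)=\ell_n(f)-\ell_n(f_0)$. In its numerator, $h$ is replaced by
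\[
h-t\psi_c-\rn\log F(e^{-t\psi_c/\rn})=\rn\log\big(f^{-t\psi/\rn}/f_0\big).
\]
Thus the following result contains Theorem 2.1 of \cite{RR}.

\begin{thm}\label{th:gen}
Under (H1) and (H2),
\[
\sup_{z\in\R}\big|\Pp^\pi[Z_n\le z|X^n]-\Phi_{V_0}(z)\big|=o_{\Pp_0}(1).
\]
\end{thm}

It is proved in Section \ref{sec:pgen}.

\section{Bernstein--von Mises theorem under infinite dimensional exponential families}\label{sec:exp}

\subsection{Orthonormal bases}

Let $(\phi_j)_{j\ge0}$, with $\phi_0=1$, be the Fourier basis or a periodized basis of bounded, compactly supported wavelets, ordered by level. We use the property
\begin{equation}\label{basis}
\sup_x\sum_{j=0}^k\phi_j(x)^2\le Ck,\qquad k\ge1.
\end{equation}
It is clear for the Fourier basis. For wavelets, at level $i$ a bounded number of functions are nonzero at $x$, and each is $O(2^{i/2})$.

For a sequence $\theta=(\theta_j)_{j\ge1}$, with $\ell_2$-norm $\|\theta\|$, let $f_\theta$ be the density proportional to $\exp(\sum_j\theta_j\phi_j)$. We identify $\R^k$ with the sequences that vanish after index $k$. Write $f_0=f_{\theta_0}$ and $r_k=\sum_{j>k}\theta_{0j}\phi_j$. Throughout this section we assume that
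\begin{equation}\label{smooth}
\|r_k\|_2\le Ck^{-\gamma}\quad(k\ge1),\qquad\text{for some }\gamma>1/2.
\end{equation}
This holds in the setting of \cite{RR}, where $\log f_0\in\mathcal B^\gamma_{p,q}\subset\mathcal B^\gamma_{2,\infty}$ with $p\ge2$ and $1\le q\le\infty$.

\subsection{Posterior rates}

\begin{defin}\label{def:prior}
Fix $\beta\in(1/2,1)$, $\tau_0>0$ and a density $g$ on $\R$ such that $g(x)\ge a\exp(-b|x|^{p_*})$, where $a,b,p_*>0$ and $(\beta-1/2)p_*\le1$. The prior draws $k$ from a law $p$ on the positive integers, and then $\theta\in\R^k$ from the density
\[
\pi_k(\theta)=\prod_{j=1}^k\tau_j^{-1/2}g(\theta_j/\sqrt{\tau_j}),\qquad\tau_j=\tau_0j^{-2\beta}.
\]
The law $p$ is of one of two types.

\noindent{\bf Case (PH).} For large $k$, $e^{-c_1kL(k)}\le p(k)\le e^{-c_2kL(k)}$, where $c_1,c_2>0$ and $L=1$ or $L=\log$.

\noindent{\bf Case (D).} $p$ is the point mass at $k_n^*=\lfloor n^{1/(2\beta+1)}\rfloor$. In this case we put $L=\log$.
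\end{defin}

This class contains the priors of \cite[Definition 3.1]{RR}. No upper bound on the tails of $g$ is imposed. Given constants $l_0$ and $M$, define
\[
\ep_n=\begin{cases}
(\log n/n)^{\gamma/(2\gamma+1)}&\text{(PH)},\\
n^{-\beta/(2\beta+1)}\log n&\text{(D)},\ \gamma\ge\beta,\\
n^{-\gamma/(2\beta+1)}&\text{(D)},\ \gamma<\beta,
\end{cases}
\qquad
l_n=\begin{cases}
\lfloor l_0n\ep_n^2/L(n)\rfloor&\text{(PH)},\\
k_n^*&\text{(D)},
\end{cases}
\]
and $\rho_n=M\ep_n\sqrt{\log n/L(n)}$. Since $\beta,\gamma>1/2$, in every case
\begin{equation}\label{orders}
l_n\rho_n^2\to0,\qquad l_n/(n\rho_n^2)\to0,\qquad l_n/\rn\to0.
\end{equation}

\begin{thm}\label{th:rate}
For a prior as in Definition \ref{def:prior}, if $l_0$ and $M$ are large enough,
\[
\Pp^\pi\big[k\le l_n,\ \|\theta-\theta_0\|\le\rho_n,\ K(f_0,f_\theta)\le C\rho_n^2\,\big|X^n\big]=1+o_{\Pp_0}(1).
\]
\end{thm}

The squared Hellinger distance is at most $K$, so this implies both conclusions of \cite[Theorem 3.1]{RR}. The proof is in Section \ref{sec:prate}. From now on, $l_0$ and $M$ are as in this theorem.

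\subsection{Bernstein--von Mises under these models}

Let $\Pi_k$ be the orthogonal projection of $\mathbb L_2(F_0)$ onto the span of $\phi_0,\dots,\phi_k$. Put
\[
\psi_k=\Pi_k\psi_c=\sum_{j=0}^ka_{kj}\phi_j,\qquad
\Delta_k=\psi_c-\psi_k,\qquad
B_{n,k}=\frac{(a_{k1},\dots,a_{kk})}{\rn},
\]
and let $\psi_{>k}=\sum_{j>k}(\int\psi\phi_j)\phi_j$ be the tail of the ordinary expansion of $\psi$. Let $\mathcal K_n\subset\{1,\dots,l_n\}$ be deterministic sets whose posterior probability tends to one. The main choices are $\{1,\dots,l_n\}$ in case (PH) and $\{k_n^*\}$ in case (D). Finally, let
\[
A_{n,k}=\{\theta\in\R^k:\ \|\theta-\theta_0\|\le2\rho_n\}.
\]

\begin{thm}\label{th:mix}
Let the prior be as in Definition \ref{def:prior}. Assume that for each $t\in\R$,
\begin{equation}\label{P}
\pi_k(\theta-tB_{n,k})/\pi_k(\theta)\to1\quad\text{uniformly over }k\in\mathcal K_n,\ \theta\in A_{n,k},
\end{equation}
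and that
\begin{equation}\label{R}
\rn\rho_n^2\max_{k\in\mathcal K_n}\big(\|\psi_{>k}\|_\infty+\sqrt k\,\|\psi_{>k}\|_2\big)\to0.
\end{equation}
\begin{itemize}
\item[(i)] For every $z\in\R$,
\begin{equation}\label{mix}
\Pp^\pi[Z_n\le z|X^n]=\sum_kp(k|X^n)\,\Phi_{V_{0k}}(z+\mu_{n,k})+o_{\Pp_0}(1),
\end{equation}
where $V_{0k}=V_0-F_0(\Delta_k^2)$ and $\mu_{n,k}=\rn F_0(\Delta_kr_k)+G_n(\Delta_k)$.
\item[(ii)] In case (D), let $b_n=\rn F_0(\Delta_{k_n^*}r_{k_n^*})$. The property
\begin{equation}\label{bvm}
\Pp^\pi[Z_n\le z|X^n]=\Phi_{V_0}(z)+o_{\Pp_0}(1)\quad\text{for all }z
\end{equation}
holds if and only if $b_n\to0$. In particular it holds if
\begin{equation}\label{nobias}
\|\psi_{>k}\|_2^2=O(1/k)\quad\text{and}\quad\|r_k\|_2=o(k^{-\beta}).
\end{equation}
\end{itemize}
\end{thm}

The proof is in Section \ref{sec:pmix}. The assumptions are slightly weaker than those of \cite[Theorem 3.2]{RR}, where the radius in (\ref{P}) is of order $(\log n)^2\ep_n$, and (\ref{R}) has $(\log n)^2\ep_n^2$ in place of $\rho_n^2$.

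The conclusions differ from those printed in the preprint in two places. First, the term $\rn F_0(\Delta_kr_k)$ has a minus sign in the statement there, although it has a plus sign in the example that follows it. Second, (\ref{bvm}) is stated there for all $\gamma\ge\beta$, while its proof uses the two estimates (\ref{nobias}). The first estimate holds for the distribution function. The second holds if $\gamma>\beta$, or if $\log f_0\in\mathcal B^\beta_{p,q}$ with $p\ge2$ and $q<\infty$. The counter-example below shows that both corrections are necessary. These comments concern the preprint only, and we claim no priority for them.

\subsection{An example: the cumulative distribution function}

\begin{corollary}\label{cor}
Let $\psi=\one_{[0,x_0]}$, and let $g$ be Gaussian, Laplace or Student. In case (PH), (\ref{mix}) holds. In case (D), if $\|r_k\|_2=o(k^{-\beta})$, then (\ref{bvm}) holds.
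\end{corollary}

\noindent\textit{Counter-example.} Take the Fourier basis, case (D) and the Laplace density $g$. With $j_m=2^{m^2}$ and $s\in\{0,1\}$, let
\[
\psi=\sum_{m\ge1}m^sj_m^{-1/2}\phi_{j_m},\qquad
\log f_0=\text{constant}+\sum_{m\ge1}m^{-s}j_m^{-\beta}\phi_{j_m}.
\]
Both functions are bounded. If $s=1$, then $\log f_0\in\mathcal B^\beta_{2,2}$ and only the first estimate in (\ref{nobias}) fails. If $s=0$, then $\log f_0\in\mathcal B^\beta_{2,\infty}$ and only the second fails. In both cases the assumptions of Theorem \ref{th:mix}, and those of \cite{RR}, hold with $\gamma=\beta$, but $b_n\not\to0$. Hence (\ref{bvm}) is false, and so is (\ref{mix}) with the opposite sign of $b_n$. These claims and the corollary are proved in Section \ref{sec:pex}.

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line and do not depend on $n$, $k$, $\theta$, $l_0$ or $M$. Inequalities involving $n$ are meant for $n$ large enough.

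\subsection{Preliminary lemmas}\label{sec:lemmas}

Since $\Var_f(v)=\min_{m\in\R}\int(v-m)^2f$, any two densities satisfy
\begin{equation}\label{var}
f'\le\lambda f\quad\Longrightarrow\quad\Var_{f'}(v)\le\lambda\Var_f(v).
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $w$ be bounded and let $f$ be a density which is positive at the observations. Then
\begin{equation}\label{tilt}
\ell_n(f^w)-\ell_n(f)=n(P_n-F)(w)-nK(f,f^w),\qquad K(f,f^w)=\frac\kappa2\Var_f(w),
\end{equation}
for some $\kappa=\kappa(f,w)$ with $|\log\kappa|\le2\|w\|_\infty$.
\end{lemma}

\begin{proof}
Let $H(s)=\log F(e^{sw})$. Then $\log(f^w/f)=w-H(1)$ and $K(f,f^w)=H(1)-F(w)$, which gives the first identity. Also $H(0)=0$, $H'(0)=F(w)$ and $H''(s)=\Var_{f^{sw}}(w)$. By Taylor's formula, $K(f,f^w)=\frac12\Var_{f^{sw}}(w)$ for some $s\in(0,1)$. Since $|\log(f^{sw}/f)|\le2\|w\|_\infty$, (\ref{var}) gives the second identity.
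\end{proof}

The continuity theorem of Curtiss \cite{Cu} says that probability measures on $\R$ whose Laplace transforms are finite and converge at each $t\in\R$ to $e^{t^2v/2}$, where $v\ge0$, converge weakly to $\mathcal N(0,v)$. We need its usual version in probability (compare \cite{CR}), with a random variance.

\begin{lemma}\label{lem:lap}
Let $Q_n$ be random finite measures on $\R$, each with bounded support, and let $v_n\in[0,V_0]$ be random. Assume that $\int e^{ty}dQ_n(y)-e^{t^2v_n/2}\to0$ in probability for each $t\in\R$. Then, for each $\delta>0$,
\[
\sup_{y:\ v_n+|y|\ge\delta}\big|Q_n((-\infty,y])-\Phi_{v_n}(y)\big|\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which the assumption holds almost surely for all rational $t$. Fix such an outcome. By compactness, it suffices to treat subsequences along which $v_n$ has a limit $v$. The Laplace transforms are convex and converge to $e^{t^2v/2}$ on $\mathbb Q$, hence on $\R$. So $Q_n(\R)\to1$, and both $Q_n$ and $\mathcal N(0,v_n)$ converge weakly to $\mathcal N(0,v)$. Their distribution functions then converge uniformly on $\R$ if $v>0$, and on $\{|y|\ge\delta/2\}$ if $v=0$.
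\end{proof}

\subsection{Proof of Theorem \ref{th:gen}}\label{sec:pgen}

Fix $t$. By (\ref{tilt}) and (H1), uniformly on $A_n$,
\[
\ell_n(f^{-t\psi/\rn})-\ell_n(f)=tZ_n-t^2V_0/2+o(1).
\]
So (H2) says that $\E^\pi[e^{tZ_n}|A_n,X^n]\to e^{t^2V_0/2}$ in probability. Since $\Pp^\pi[A_n|X^n]\to1$, Lemma \ref{lem:lap} with $v_n=\delta=V_0$ ends the proof.\qed

\subsection{Proof of Theorem \ref{th:rate}}\label{sec:prate}

\paragraph{Local bounds.}
Let $w_\theta=\sum_j(\theta_j-\theta_{0j})\phi_j$, so that $f_\theta=f_0^{w_\theta}$. Applying (\ref{basis}), (\ref{smooth}) and the Cauchy--Schwarz inequality to the blocks $2^ik<j\le2^{i+1}k$ gives $\|r_k\|_\infty\le Ck^{1/2-\gamma}$. Therefore
\begin{equation}\label{sup}
\sup_{\theta\in A_{n,l_n}}\|w_\theta\|_\infty\le C\sqrt{l_n}\,\rho_n+Cl_n^{1/2-\gamma}\to0.
\end{equation}
The variance of $w_\theta$ under the uniform density is $\|\theta-\theta_0\|^2$. So (\ref{var}) and (\ref{tilt}) give a constant $c_0>0$, depending only on $f_0$, such that
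\begin{equation}\label{KL}
c_0\|\theta-\theta_0\|^2\le K(f_0,f_\theta)\le C\|\theta-\theta_0\|^2,\qquad\theta\in A_{n,l_n}.
\end{equation}
Note that $A_{n,k}\subset A_{n,l_n}$ for $k\le l_n$. Since $\sum_jj\theta_{0j}^2=\sum_{i\ge0}\|r_i\|_2^2<\infty$, for such $k$ and $\theta\in A_{n,k}$ we also have
\begin{equation}\label{weight}
\sum_{j\le k}j^{2\beta}\theta_j^2\le k^{2\beta-1}\Big(8l_n\rho_n^2+2\sum_jj\theta_{0j}^2\Big)\le Ck^{2\beta-1}.
\end{equation}

By (\ref{tilt}), the log-likelihood ratio is
\[
\Lambda(\theta):=\ell_n(f_\theta)-\ell_n(f_0)=\rn\,G_n(w_\theta)-nK(f_0,f_\theta).
\]
For $\theta\in\R^k$, the function $w_\theta$ lies in the span of $\phi_1,\dots,\phi_k,r_k$. Take a basis $(e_i)$ of this span, orthonormal in $\mathbb L_2[0,1]$, and let $\xi_k^2=\sum_iG_n(e_i)^2$. Then
\[
|G_n(w_\theta)|\le\xi_k\|\theta-\theta_0\|,\qquad\E_0\,\xi_k^2\le(k+1)\|f_0\|_\infty.
\]
Put $d=\lceil(n/\log n)^{1/(2\gamma+1)}\rceil$ in case (PH), and $d=k_n^*$ in case (D). If $l_0\ge2$, then
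\[
d\le l_n,\qquad d^{-\gamma}\le C\ep_n,\qquad d\log n\le Cn\ep_n^2.
\]
By Markov's inequality and (\ref{orders}), with probability tending to one, $\xi_d\le\rn\ep_n$ and $\xi_{l_n}\le c_0\rn\rho_n/2$. We work on this event.

\paragraph{The denominator.}
Let $U=\{\theta\in\R^d:\max_{j\le d}|\theta_j-\theta_{0j}|\le1/n\}$. If $M$ is large, then on this cube $\|\theta-\theta_0\|\le C\ep_n<\rho_n$, and so $\Lambda\ge-Cn\ep_n^2$. We may assume $p_*\ge2$, since a smaller $p_*$ can be replaced by $2$ in Definition \ref{def:prior} after changing $a$. On $U$, (\ref{weight}) then gives
\[
\sum_{j\le d}|j^\beta\theta_j|^{p_*}\le\Big(\sum_{j\le d}j^{2\beta}\theta_j^2\Big)^{p_*/2}\le Cd,
\]
so that $\pi_d\ge e^{-Cd}$. Hence
\begin{equation}\label{den}
\int e^\Lambda\,d\pi\ge p(d)\,(2/n)^de^{-Cd}e^{-Cn\ep_n^2}\ge e^{-C_1n\ep_n^2},
\end{equation}
where $C_1$ does not depend on $l_0$ or $M$.

\paragraph{The numerator.}
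On the sphere $\{\theta\in\R^{l_n}:\|\theta-\theta_0\|=\rho_n\}$ we have $\Lambda\le-c_0n\rho_n^2/2$. The log-likelihood of an exponential family is concave, so the set
\[
\{\theta\in\R^{l_n}:\ \Lambda(\theta)>-c_0n\rho_n^2/2\}
\]
is convex. It misses the sphere and, for large $M$, it contains $U$. It therefore lies inside the sphere. By (\ref{den}), for large $M$,
\[
\Pp^\pi[k\le l_n,\ \|\theta-\theta_0\|>\rho_n|X^n]\le\exp\big(C_1n\ep_n^2-c_0n\rho_n^2/2\big)\to0.
\]
Finally, in case (PH), Fubini's theorem and $L(l_n)\ge cL(n)$ give
\[
\E_0\int_{\{k>l_n\}}e^\Lambda\,d\pi=\sum_{k>l_n}p(k)\le Ce^{-cl_0n\ep_n^2}.
\]
If $cl_0>C_1$, Markov's inequality and (\ref{den}) yield $\Pp^\pi[k>l_n|X^n]=o_{\Pp_0}(1)$. The bound on $K(f_0,f_\theta)$ follows from (\ref{KL}).\qed

\subsection{Proof of Theorem \ref{th:mix}}\label{sec:pmix}

Fix $t$. Each $o(1)$ below is uniform in $k\in\mathcal K_n$, $\theta\in A_{n,k}$ and the data. The norms of $\mathbb L_2(F_0)$ and $\mathbb L_2[0,1]$ are equivalent, so $\|\Pi_kv\|_2\le C\|v\|_2$ and, by (\ref{basis}), $\|\Pi_kv\|_\infty\le C\sqrt k\|v\|_2$. As $\Delta_k=\psi_{>k}-\Pi_k\psi_{>k}$, we obtain
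\begin{equation}\label{proj}
\|B_{n,k}\|\le C/\rn,\qquad\|\psi_k\|_\infty\le C\sqrt k,\qquad
\|\Delta_k\|_\infty\le\|\psi_{>k}\|_\infty+C\sqrt k\|\psi_{>k}\|_2.
\end{equation}
Moreover $F_0(\Delta_k)=F_0(\psi_k)=0$ and $V_{0k}=\Var_{f_0}(\psi_k)$.

\paragraph{The functional.}
Let $u=\log(f_\theta/f_0)$. The function $1+u+r_k$ lies in the span of $\phi_0,\dots,\phi_k$, so it is orthogonal to $\Delta_k$ in $\mathbb L_2(F_0)$. Thus
\[
Z_n+\mu_{n,k}-\rn(F_\theta-P_n)(\psi_k)=\rn F_0[(e^u+r_k)\Delta_k]=\rn F_0[(e^u-1-u)\Delta_k].
\]
Now $e^u-1-u$ is nonnegative, and its $F_0$-integral is $K(f_0,f_\theta)$. The right-hand side is therefore at most $\rn\|\Delta_k\|_\infty K(f_0,f_\theta)$ in absolute value. This is $o(1)$ by (\ref{KL}), (\ref{proj}) and (\ref{R}).

\paragraph{The shift.}
The density $f_{\theta-tB_{n,k}}$ is the tilt of $f_\theta$ by $w=-t\psi_k/\rn$, and $\|w\|_\infty=o(1)$. By (\ref{var}) and (\ref{sup}), $\Var_{f_\theta}(\psi_k)=V_{0k}+o(1)$. So (\ref{tilt}) and the previous step give
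\[
\Lambda(\theta-tB_{n,k})-\Lambda(\theta)=t(Z_n+\mu_{n,k})-t^2V_{0k}/2+o(1).
\]
Given $k$, the posterior density of $\theta$ is proportional to $e^{\Lambda(\theta)}\pi_k(\theta)$. Using (\ref{P}) and translating the variable of integration, we get
\begin{equation}\label{shift}
\E^\pi\big[e^{t(Z_n+\mu_{n,k})}\one_{A_{n,k}}\big|k,X^n\big]
=e^{t^2V_{0k}/2+o(1)}\ \Pp^\pi[A_{n,k}-tB_{n,k}\,|k,X^n].
\end{equation}

\paragraph{The mixture.}
Draw $\hat k$ from $p(\cdot|X^n)$ and regard $(X^n,\hat k)$ as the data. For large $n$, the set $A_{n,k}-tB_{n,k}$ contains every $\theta\in\R^k$ with $\|\theta-\theta_0\|\le\rho_n$. By Theorem \ref{th:rate}, the last factor in (\ref{shift}), taken at $k=\hat k$, has expectation tending to one. It therefore tends to one in probability. Also $\hat k\in\mathcal K_n$ with probability tending to one. So Lemma \ref{lem:lap} applies with $v_n=V_{0\hat k}$ and
\[
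Q_n=\Pp^\pi[Z_n+\mu_{n,\hat k}\in\cdot\,,\ \theta\in A_{n,\hat k}\,|\hat k,X^n].
\]

We use it at $y=z+\mu_{n,\hat k}$, so we must check that $v_n+|y|$ is rarely small. Since $V_{0k}\uparrow V_0>0$, for small $\delta$ the inequality $V_{0k}<\delta$ holds only for the finitely many $k$ with $\psi_k=0$. For these $k$, $\mu_{n,k}$ is $G_n(\psi_c)$ plus a deterministic number. By the central limit theorem, the event $\{v_n+|y|<\delta\}$ thus has probability at most $C\delta+o(1)$. As $\delta$ is arbitrary and $Q_n(\R)\to1$,
\[
\Pp^\pi[Z_n\le z|\hat k,X^n]-\Phi_{V_{0\hat k}}(z+\mu_{n,\hat k})\to0
\]
in probability. This difference is bounded, so it tends to zero in $\mathbb L_1$. Taking its conditional expectation given $X^n$ proves (i).

\paragraph{Case (D).}
Here $k=k_n^*\to\infty$, so $F_0(\Delta_k^2)\to0$, $V_{0k}\to V_0$ and $G_n(\Delta_k)=o_{\Pp_0}(1)$. The right-hand side of (\ref{mix}) is then $\Phi_{V_0}(z+b_n)+o_{\Pp_0}(1)$, which proves the equivalence in (ii). Finally $|b_n|\le Ck^{\beta+1/2}\|\psi_{>k}\|_2\|r_k\|_2$, and this tends to zero under (\ref{nobias}).\qed

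\subsection{Proof of Corollary \ref{cor} and of the counter-example}\label{sec:pex}

We first check (\ref{P}) for the three densities $g$, assuming that
\begin{equation}\label{tail}
\|\psi_{>J}\|_2^2\le C(J+1)^{1-2\beta},\qquad J\ge0.
\end{equation}
For $J<k$, $(\sum_{J<j\le k}a_{kj}^2)^{1/2}\le\|\psi_{>J}\|_2+\|\Delta_k\|_2\le C\|\psi_{>J}\|_2$. Hence
\[
\sum_{j=1}^kj^{2\beta}a_{kj}^2\le C\sum_{J=0}^{k-1}(J+1)^{2\beta-1}\sum_{J<j\le k}a_{kj}^2\le Ck.
\]
Put $x_j=\theta_j/\sqrt{\tau_j}$ and $y_j=ta_{kj}/\sqrt{n\tau_j}$. Then $\|y\|\le C|t|\sqrt{k/n}$ and, by (\ref{weight}), $\|x\|\le C\sqrt k$. The three densities satisfy $|(\log g)'(x)|\le C(1+|x|)$ almost everywhere, so
\[
\Big|\log\frac{\pi_k(\theta-tB_{n,k})}{\pi_k(\theta)}\Big|\le C\sum_{j\le k}|y_j|(1+|x_j|+|y_j|)=O(l_n/\rn)=o(1).
\]
For the Laplace density the terms $|x_j|$ are absent, and the bound holds for all $\theta\in\R^k$.

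For $\psi=\one_{[0,x_0]}$, the Fourier coefficients are $O(1/j)$. At wavelet level $i$, a bounded number of coefficients are nonzero, and each is $O(2^{-i/2})$. In both bases, $\|\psi_{>k}\|_2^2=O(1/k)$ and $\|\psi_{>k}\|_\infty=O(\log(k+1))$. This gives (\ref{tail}). It also gives (\ref{R}), because $\rn\rho_n^2$ is bounded by a negative power of $n$ in case (PH), and in case (D) with $\gamma\ge\beta$. The corollary now follows from Theorem \ref{th:mix}.

In the counter-example, $\|\psi_{>k}\|_\infty\le C$ and $\|\psi_{>k}\|_2^2\le C\log(k+1)/k$. So (\ref{P}) holds on all of $\R^k$, and (\ref{R}) holds even with extra powers of $\log n$. Take a subsequence along which $k=k_n^*=j_m-1$. Then, in $\mathbb L_2$,
\[
\psi_{>k}=m^sj_m^{-1/2}(\phi_{j_m}+o(1)),\qquad r_k=m^{-s}j_m^{-\beta}(\phi_{j_m}+o(1)).
\]
Since $\rn\sim j_m^{\beta+1/2}$ and $\|\phi_{j_m}-\Pi_k\phi_{j_m}\|_2\ge1$,
\[
b_n=F_0\big[(\phi_{j_m}-\Pi_k\phi_{j_m})^2\big]+o(1)\ge\inf f_0+o(1).
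\]
Thus $b_n\not\to0$.\qed

\begin{thebibliography}{99}

\bibitem{BS} A. R. Barron and C.-H. Sheu. Approximation of density functions by sequences of exponential families. \emph{Ann. Statist.} 19 (1991), 1347--1369.

\bibitem{BC} A. Belloni and V. Chernozhukov. Posterior inference in curved exponential families under increasing dimensions. arXiv:0904.3132.

\bibitem{Ca} I. Castillo. A semiparametric Bernstein--von Mises theorem for Gaussian process priors. \emph{Probab. Theory Related Fields} 152 (2012), 53--99.

\bibitem{SF} I. Castillo. \emph{Bayesian nonparametric statistics}. Saint-Flour lecture notes, arXiv:2402.16422.

\bibitem{CR} I. Castillo and J. Rousseau. A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} 43 (2015), 2353--2383.

\bibitem{Cu} J. H. Curtiss. A note on the theory of moment generating functions. \emph{Ann. Math. Statist.} 13 (1942), 430--433.

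\bibitem{DFG} E. Dolera, S. Favaro and M. Giordano. Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130.

\bibitem{F} D. Freedman. On the Bernstein--von Mises theorem with infinite-dimensional parameters. \emph{Ann. Statist.} 27 (1999), 1119--1140.

\bibitem{G} S. Ghosal. Asymptotic normality of posterior distributions for exponential families when the number of parameters tends to infinity. \emph{J. Multivariate Anal.} 74 (2000), 49--68.

\bibitem{GGV} S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28 (2000), 500--531.

\bibitem{GV} S. Ghosal and A. W. van der Vaart. \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press, 2017.

\bibitem{LTCR} A. L'Huillier, L. Travis, I. Castillo and K. Ray. Semiparametric inference using fractional posteriors. arXiv:2301.08158.

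\bibitem{P} S. Portnoy. Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Ann. Statist.} 16 (1988), 356--366.

\bibitem{RR} V. Rivoirard and J. Rousseau. Bernstein--von Mises theorem for linear functionals of the density. arXiv:0908.4167 (2009). Revised version: \emph{Ann. Statist.} 40 (2012), 1489--1523.

\bibitem{Ro} P. Rosa. Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939.

\bibitem{VdV} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\end{thebibliography}
\end{document}
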